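\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\vol}{vol}
\newcommand{\core}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title[Uniform independence for Dehn twists]{A short proof of uniform independence for Dehn twists of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bering states that two linearly growing outer automorphisms of $F_r$ have powers, with exponent depending only on $r$, that commute or generate a free group of rank two. We give a short proof of this dichotomy, and show that for efficient Dehn twists every exponent $n\ge4$ works in every rank. A relation between such powers forces the twists to preserve a common free splitting, which permits an induction on rank. The accompanying criterion, that the free case occurs exactly when the associated trees have positive intersection number, is false for $r\ge3$. We give a counterexample and prove the corrected criterion: the Guirardel core must contain a square with trivial stabilizer.
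\end{abstract}

\maketitle

\section{Introduction}

Mapping class groups and the groups $\Out(F_r)$ both satisfy the Tits alternative. For mapping class groups there is a sharper statement about pairs of elements, and it is natural to ask how much of it holds for free groups.

\begin{theorem}[McCarthy~\cite{McC}]
Any two mapping classes of a closed hyperbolic surface have positive powers that commute or generate a free group of rank two.
\end{theorem}

For Dehn twists of a surface, Hamidi-Tehrani~\cite{HT} obtained an absolute bound on the exponent. In $\Out(F_r)$ the fully irreducible case is due to Bestvina, Feighn, and Handel~\cite{BFH0}. Free groups generated by Dehn twists in sufficiently transverse position were found by Clay and Pettet~\cite{CP} and by G\"ultepe~\cite{Gul}, and Seo~\cite{Seo} has recently produced right-angled Artin groups from twists along primitive tori, with exponents depending on the tori.

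The general linearly growing case was treated by Bering~\cite{Ber}. His main theorem asserts the dichotomy for the exponent $(48r^2-48r+3)|GL(r,\Z/3\Z)|$. It also asserts that the free case occurs exactly when the trees $A$ and $B$ of the associated Dehn twists satisfy $i(A,B)>0$, that is, when their Guirardel core $\core(A,B)$ contains a square. We prove the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\sigma,\tau\in\Out(F_r)$ be linearly growing, and let $A$ and $B$ be the Bass--Serre trees of efficient Dehn twists representing powers of $\sigma$ and $\tau$. Let $N=n\,|GL(r,\Z/3\Z)|$ with $n\ge4$. Then $\langle\sigma^N,\tau^N\rangle$ is free of rank two if $\core(A,B)$ contains a square with trivial stabilizer, and is abelian otherwise. If $\sigma$ and $\tau$ are themselves efficient Dehn twists, the same holds for every $N\ge4$.
\end{theorem}

The choice $n=48r^2-48r+3$ gives Bering's dichotomy with his exponent, and shows that $i(A,B)>0$ in the free case. The converse implication in his statement cannot be proved, because it is false: for every $r\ge3$, Example~\ref{ex:counter} gives commuting twists with $i(A,B)>0$. The words ``with trivial stabilizer'' are the necessary correction. They can be omitted when $A$ and $B$ have no edge stabilizer in common.

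The argument in~\cite{Ber} uses bounded cancellation, simultaneous graphs of spaces, upper triangular representatives, and the Kolchin theorem for $\Out(F_r)$. None of these appears here. The only result on automorphisms that we import is Theorem~\ref{thm:twist}, which supplies the Dehn twist powers in the statement. The proof has two steps. First, a relation between $\sigma^n$ and $\tau^n$ defines a complexity on free splittings, and a surgery shows that a splitting of least complexity is preserved by both twists. Second, we apply induction to the vertex groups of this splitting, and use ping-pong on a tree to pass from outer automorphisms to automorphisms.

Several ideas are borrowed. The estimate behind the surgery is an analog of the intersection number inequality for surface twists~\cite{Iva,HT}. We prove it with Dunwoody's tracks~\cite{Dun2}, by a count in the spirit of Duncan and Howie~\cite{DH}. Minimizing and then cutting off an outermost piece is familiar from minimal cuts~\cite{Dun1,CM} and sphere systems~\cite{Hat}. Ping-pong with fixed sets that do not grow under powers is developed in general by Hagen, Martin, and Sartori~\cite{HMS}.

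Sections~\ref{sec:trees} and~\ref{sec:out} collect background on trees and on Dehn twists. Section~\ref{sec:examples} gives the counterexample and determines when two twists commute. Sections~\ref{sec:class} and~\ref{sec:surgery} prove the estimate and carry out the surgery, and Section~\ref{sec:main} completes the proof.

\section{Trees and cores}\label{sec:trees}

\subsection{Actions on trees}

Throughout, $F$ is a free group of finite rank at least two. Trees are simplicial, and groups act on the left without inversions. We write $G_x$ for the stabilizer in $F$ of a vertex or edge $x$, and $\ell_T(g)$ for translation length in $T$. A \emph{free splitting} of a group is an action on a tree with trivial edge stabilizers, \emph{one} orbit of edges, and no global fixed point.

We use the following standard facts; see~\cite{Ser}. A finitely generated group $L$ acting on $T$ fixes a vertex if its generators and their pairwise products are elliptic (Serre's lemma). If $L$ fixes no vertex, the union $T_L$ of the axes of its elements is the unique minimal invariant subtree, and $T_L/L$ is finite. If $L$ fixes exactly one vertex, $T_L$ denotes that vertex. In both cases $\vol_T(L)$ is the number of edges of $T_L/L$. A minimal $F$-tree with cyclic edge stabilizers has finitely generated vertex stabilizers.

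The ping-pong lemma says that $a$ and $b$ freely generate a free group if they act on a set with disjoint non-empty subsets $P,Q$ such that $a^jP\subseteq Q$ and $b^jQ\subseteq P$ for all $j\ne0$. It applies to elliptic isometries whose fixed trees are disjoint and unchanged by passing to non-zero powers. If these fixed trees are single vertices $p$ and $q$, then $[p,q]$ is a strict fundamental domain for $T_{\langle a,b\rangle}$, so
\begin{equation}\label{eq:dist}
\vol_T(\langle a,b\rangle)=d(p,q).
\end{equation}

Suppose the edges of a tree are partitioned into subtrees. Replacing each of these subtrees by the cone on its vertex set gives another tree. We call this \emph{coning off} the subtrees.

\begin{lemma}\label{lem:central}
Let a finitely generated non-cyclic free group $L$ act on $T$ with cyclic edge stabilizers. An automorphism $\theta$ of $T$ that commutes with $L$ fixes $T_L$ pointwise.
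\end{lemma}

\begin{proof}
If $L$ fixes a vertex, that vertex is unique and $\theta$ fixes it. Otherwise $L$ has at least two axes, since a group acting on a line with cyclic edge stabilizers is solvable. Now $\theta$ acts on each axis by a translation. It preserves two lines, so it is elliptic and all these translations are trivial.
\end{proof}

\subsection{The core}

Let $A$ and $B$ be minimal $F$-trees. Following Guirardel~\cite{Gui}, a \emph{direction} is a component of the complement of a point, and a \emph{quadrant} is a product $\delta\times\delta'\subseteq A\times B$ of directions. A quadrant is \emph{heavy} if it contains a sequence of translates of a base point that tends to infinity in both coordinates; the choice of base point does not matter. The \emph{core} $\core(A,B)$ is the complement of the union of the quadrants that are not heavy. It is a subcomplex~\cite[Proposition~2.6]{Gui}, and $i(A,B)$ is the number of orbits of its squares. Thus a square $e\times f$ lies in the core exactly when the four quadrants based at its center are heavy. Its stabilizer is $G_e\cap G_f$.

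\begin{lemma}\label{lem:square}
Suppose an edge $e$ of $A$ separates vertices $v_1$ and $v_2$, and each $G_{v_i}$ contains an element whose axis in $B$ crosses the edge $f$. Then $e\times f\subseteq\core(A,B)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the side of $e$ containing $v_i$, let $\delta'$ be either side of $f$, and let $g\in G_{v_i}$ be the given element. Fix a base point $(p,q)$ and a direction $\delta_0$ at $v_i$ that misses $e$. By minimality there are $h_k\in F$ with $h_kp\in\delta_0$ and $d(v_i,h_kp)\ge k$. The direction $g^j\delta_0$ lies in $\delta$ unless it is the direction of $e$, and this cannot happen for two consecutive $j$. The points $g^jh_kq$ tend to infinity in $\delta'$ as $j\to+\infty$ or as $j\to-\infty$. So a suitable sequence $g^{j_k}h_k(p,q)$ shows that $\delta\times\delta'$ is heavy.
\end{proof}

\section{Outer automorphisms}\label{sec:out}

We identify $F$ with the group of inner automorphisms, so that $\theta(g)=\theta g\theta^{-1}$ in $\Aut(F)$. An outer automorphism $\sigma$ is then a coset of $F$. Let $M_\sigma\le\Aut(F)$ be the preimage of $\langle\sigma\rangle$.

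\subsection{Efficient Dehn twists}

Let $A$ be an $F$-tree with cyclic edge stabilizers. Choose $z_e\in G_e$ for each oriented edge, with $z_{\bar e}=z_e^{-1}$ and $z_{ge}=gz_eg^{-1}$. For a vertex $v$ put $\sigma_v(g)=z_{e_1}\cdots z_{e_k}g$, where $e_1\cdots e_k$ is the path from $v$ to $gv$. The maps $\sigma_v$ are automorphisms, and
\[
\sigma_{gv}=g\sigma_vg^{-1},\qquad \sigma_v\sigma_{v'}^{-1}=z_e\quad\text{for an edge $e$ from $v$ to $v'$.}
\]
Their common outer class $\sigma$ is a \emph{Dehn twist} on $A$. It is \emph{efficient}, in the sense of Cohen and Lustig~\cite{CL}, if $A$ is minimal with no vertex of valence two, the edge stabilizers are maximal cyclic, every $z_e\ne1$, and $z_e,z_{e'}$ have no common positive power when $e\ne e'$ have the same origin.

\begin{theorem}\label{thm:twist}
A linearly growing outer automorphism that acts trivially on $H_1(F;\Z/3\Z)$ is an efficient Dehn twist.
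\end{theorem}

This is known. Such an automorphism is unipotent~\cite[Proposition~3.5]{BFH}, hence a Dehn twist (see~\cite[Theorem~2.4.6]{AM} and the references there), and every Dehn twist has an efficient representative~\cite{CL}.

\subsection{Twisting trees}

The following form of the definition passes easily to free factors.

\begin{definition}
A \emph{twisting tree} for $\sigma\in\Out(F)$ is a minimal $F$-tree $X$, with an invariant bipartition into black and white vertices, such that:
\begin{enumerate}
\item black vertices have non-cyclic stabilizers;
\item white vertices $x$ have pairwise distinct maximal cyclic stabilizers, and $G_x$ fixes every neighbor of $x$;
\item each black vertex $v$ has a \emph{label} $\sigma_v\in\sigma$, with $\sigma_{gv}=g\sigma_vg^{-1}$, and distinct neighbors of a white vertex have distinct labels.
\end{enumerate}
We then call $\sigma$ a \emph{twist}, and we call the automorphisms $u\sigma_v$ with $u\in G_v$ its \emph{elliptic representatives}.
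\end{definition}

An efficient Dehn twist on $A$ is a twist. Indeed, at most two edges at a vertex of $A$ share a stabilizer, so no vertex stabilizer is cyclic. The edges with a given stabilizer $C$ lie in distinct orbits, since $C$ is its own normalizer. They therefore form a finite segment, along which the $z_e$ are positive powers of one generator of $C$. Coning off these segments, with white cone points, gives a twisting tree. This is the tree of cylinders of $A$~\cite{GL}.

In any twisting tree $\sigma_v$ commutes with $G_v$. If $v\ne v'$ are neighbors of a white vertex $x$, then $z=\sigma_v\sigma_{v'}^{-1}\in F$ centralizes $G_x$, so
\begin{equation}\label{eq:z}
1\ne z\in G_x,\qquad \sigma_v^k\sigma_{v'}^{-k}=z^k\quad(k\in\Z).
\end{equation}
If $X$ is a point then $\sigma=1$. Otherwise $\sigma$ has infinite order: if $\sigma^k=1$, then each $\sigma_v^k$ is an element of $F$ centralizing $G_v$, hence trivial, and \eqref{eq:z} gives $k=0$.

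The next lemma is essentially contained in~\cite{CL,AM}.

\begin{lemma}\label{lem:action}
Let $X$ be a twisting tree for $\sigma\ne1$.
\begin{enumerate}
\item[(a)] The action of $F$ extends to $M_\sigma$. A black vertex $v$ has stabilizer $G_v\times\langle\sigma_v\rangle$, and $\sigma_v$ fixes the ball of radius two about $v$. An element of $M_\sigma$ fixing a white vertex fixes its neighbors.
\item[(b)] If $1\ne\theta\in M_\sigma$ is elliptic, then $\Fix(\theta)$ has diameter at most $4$ and equals $\Fix(\theta^j)$ for all $j\ne0$.
\item[(c)] Roots in $M_\sigma$ are unique. Hence an automorphism that normalizes $M_\sigma$ and commutes with a non-zero power of $\theta\in M_\sigma$ commutes with $\theta$.
\item[(d)] The fixed subgroup of $\sigma_v$ is $G_v$. The action on $X$ extends to all $\eta\in\Aut(F)$ whose outer class commutes with $\sigma$, with $G_{\eta p}=\eta(G_p)$ for all vertices $p$ and $\sigma_{\eta v}=\eta\sigma_v\eta^{-1}$.
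\end{enumerate}
\end{lemma}

Note that (c) also holds for $\sigma=1$, where $M_\sigma=F$.

\begin{proof}
(a) Let $\theta\in\sigma^k$ send a vertex $p$ to $(\theta\sigma_v^{-k})p$, where $v$ is a black vertex with $d(p,v)\le1$. By \eqref{eq:z} the choice of $v$ does not matter, and equivariance of the labels makes this an action. The remaining assertions follow from the formula and \eqref{eq:z}.

(b) An element $u\sigma_v^k$ with $u\in G_v$ fixes a neighbor $x$ of $v$ exactly when $u\in G_x$, and this is equivalent to $u^j\in G_x$. Together with (a), this gives $\Fix(\theta^j)=\Fix(\theta)$. It also shows that an element fixing two neighbors of $v$ is a power of $\sigma_v$. A segment of length $5$ has two black interior vertices $v,v'$ at distance two. An element fixing it therefore equals both $\sigma_v^k$ and $\sigma_{v'}^k$ for some $k$, and $k=0$ by \eqref{eq:z}.

(c) The group $M_\sigma\cong F\rtimes\Z$ is torsion-free, so suppose $\theta_1^j=\theta_2^j\ne1$. If this element is elliptic, then by (a) and (b) both $\theta_i$ lie in one group $G_v\times\langle\sigma_v\rangle$, where roots are unique. If it is hyperbolic, then $\theta_1^{-1}\theta_2$ fixes its axis and is trivial by (b).

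(d) Suppose $\theta\in\sigma$ commutes with a finitely generated non-cyclic $L\le F$. By Lemma~\ref{lem:central} and (b), $X_L$ is a single black vertex $w$ and $\theta=u\sigma_w$ with $u\in G_w$. Then $u$ centralizes $L$, so $\theta=\sigma_w$. Taking $\theta=\sigma_v$ and $L=\langle G_v,g\rangle$, where $\sigma_v(g)=g$, we get $w=v$ and $g\in G_v$.

The black vertices thus correspond bijectively to the representatives of $\sigma$ with non-cyclic fixed subgroup. The white vertices correspond to the non-trivial intersections of two such subgroups, and adjacency is inclusion. Conjugation by $\eta$ preserves this description.
\end{proof}

\begin{lemma}\label{lem:restrict}
If a label $\alpha$ of a twist $\sigma\ne1$ preserves a non-cyclic free factor $K$, then $\alpha|_K$ is an elliptic representative of a twist of $K$.
\end{lemma}

\begin{proof}
Recall that $K$ is malnormal. We claim that if an element of $K\alpha$ fixes a black vertex $w\in X_K$, then $\sigma_w\in K\alpha$. Write this element as $u\sigma_w$ with $u\in G_w$. It normalizes $K$, so $u$ normalizes $K\cap G_w$ and permutes the neighbors of $w$ in $X_K$. If $K\cap G_w\ne1$, then $u\in K$. If $K\cap G_w=1$, there are finitely many such neighbors, and at least two. A power of $u$ fixes them all, so $u=1$. This proves the claim.

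Since $\alpha$ is elliptic and preserves $X_K$, it fixes a black vertex $w_0\in X_K$. Each $\sigma_w$ fixes the black vertices at distance two from $w$, so the claim gives $\sigma_w\in K\alpha$ for every black $w\in X_K$. By \eqref{eq:z}, the stabilizer of each white vertex of $X_K$ meets $K$ non-trivially, and hence lies in $K$. Unless $X_K$ is a point, each of its black vertices has two neighbors in $X_K$. In either case black stabilizers in $K$ are non-cyclic. So $X_K$ is a twisting tree with labels $\sigma_w|_K$, and $\alpha\in(K\cap G_{w_0})\sigma_{w_0}$.
\end{proof}

\section{Guiding examples and commuting twists}\label{sec:examples}

A square in the core need not prevent two twists from commuting.

\begin{example}\label{ex:counter}
Write $F_r=\langle a,b,c\rangle*F'$, and define automorphisms fixing $c$ and $F'$ by
\[
\sigma\colon a\mapsto ac,\quad b\mapsto bc,\qquad\qquad
\tau\colon a\mapsto cac^{-1},\quad b\mapsto b.
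\]
They commute, since both composites send $a$ to $ca$ and $b$ to $bc$.

The first is a Dehn twist on the tree $A$ of the HNN decomposition with vertex group $G_v=\langle c,aca^{-1},ba^{-1}\rangle*F'$ and stable letter $a$. The edge $e$ from $v$ to $a^{-1}v=b^{-1}v$ has stabilizer $\langle c\rangle$. The second is a Dehn twist on the tree $B$ of $\langle a,c\rangle*_{\langle c\rangle}(\langle b,c\rangle*F')$; let $f$ be the edge fixed by $c$. In both trees the vertex stabilizers are non-cyclic and distinct edges have distinct maximal cyclic stabilizers, so both twists are efficient.

Now $(aca^{-1})(bcb^{-1})$ fixes $v$, and $(a^{-1}ca)(b^{-1}cb)$ fixes $a^{-1}v$. Each is a product of two elements that fix opposite ends of $f$ and do not fix $f$, so its axis in $B$ crosses $f$. By Lemma~\ref{lem:square}, $e\times f\subseteq\core(A,B)$. Thus $i(A,B)>0$, although all powers of $\sigma$ and $\tau$ commute. The step of~\cite{Ber} that fails for this pair is Lemma~7.2.
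\end{example}

The square just found has stabilizer $\langle c\rangle$, and this accounts for the failure. For twists along primitive tori with non-conjugate cores, a version of the implication (i)$\Rightarrow$(iii) below was proved by Seo~\cite{Seo}.

\begin{proposition}\label{prop:commute}
Let $\sigma,\tau\ne1$ be efficient Dehn twists on $A$ and $B$. For a vertex $v$ of $A$ write $B_v=B_{G_v}$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\sigma$ and $\tau$ commute.
\item[(ii)] $G_f\le G_v$ for every vertex $v$ of $A$ and every edge $f$ of $B_v$.
\item[(iii)] Every square of $\core(A,B)$ has non-trivial stabilizer.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\Rightarrow$(ii). Let $Y$ be the twisting tree obtained from $B$. An edge $f$ of $B_v$ lies on the axis of some $g\in G_v$, so the white vertex with stabilizer $G_f$ lies on the axis of $g$ in $Y$. By Lemma~\ref{lem:action}(d), $\sigma_v$ acts on $Y$, and by Lemma~\ref{lem:central} it fixes this vertex. So $\sigma_v^2$ centralizes $G_f$, and $G_f\le G_v$ by Lemma~\ref{lem:action}(c) and (d).

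(iii)$\Rightarrow$(ii). Suppose $f\subseteq B_v$ and $b\in G_f\setminus G_v$. Then also $f\subseteq B_{bv}$. If $e$ is the first edge of $[v,bv]$, Lemma~\ref{lem:square} puts $e\times f$ in the core. The maximal cyclic groups $G_e\le G_v$ and $G_f$ are distinct, so $G_e\cap G_f=1$.

Now assume (ii), and let $e=[v,v']$ be any edge of $A$. An axis for $G_e$ in $B$ would lie in $B_v\cap B_{v'}$, and its edges would have stabilizers in $G_v\cap G_{v'}=G_e$, which is absurd. Hence
\begin{equation}\label{eq:bridge}
G_e\text{ fixes a segment }[w,w']\text{ with }w\in B_v\text{ and }w'\in B_{v'}.
\end{equation}
Every edge of this segment has stabilizer exactly $G_e$.

(ii)$\Rightarrow$(i). Put $\kappa_v=\sigma_v\tau_w\sigma_v^{-1}\tau_w^{-1}$ for a vertex $w\in B_v$. Changing $w$ multiplies $\tau_w$ on the right by an element of $G_v$, so it does not change $\kappa_v$. In \eqref{eq:bridge} we have $\sigma_{v'}\in\sigma_vG_e$ and $\tau_{w'}\in\tau_wG_e$, and $G_e$ commutes with $\sigma_v$ and $\tau_w$. Hence $\kappa_v=\kappa_{v'}$, and $\kappa_v$ is independent of $v$. Since $g\kappa_vg^{-1}=\kappa_{gv}$, it centralizes $F$ and is trivial.

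(ii)$\Rightarrow$(iii). Suppose $G_e\cap G_f=1$. Then $G_f$ fixes no vertex on some side $\delta$ of $e$. By (ii) and \eqref{eq:bridge}, the trees $B_v$ with $v\in\delta$ all lie on one side of $f$. Let $\delta'$ be the other side. The orbit of a point $(v,w)$ with $w\in B_v$ misses $\delta\times\delta'$, so $e\times f$ is not in the core.
\end{proof}

It remains to show that twists which do not commute have free powers. The next two examples illustrate the two steps.

\begin{example}
Let $\sigma(a)=ac$ and $\sigma(c)=c$ in $F_2$. The numbers $|g|_a$ and $|g|_c$ of letters $a^{\pm1}$ and $c^{\pm1}$ in a cyclically reduced word are length functions of free splittings, and only the first is $\sigma$-invariant. Proposition~\ref{prop:surgery} replaces the second by the first, and gives $2|g|_a\le|g|_c+|\sigma^n(g)|_c$ for $|n|\ge4$.
\end{example}

\begin{example}
As in~\cite{Ber}, consider the automorphisms $a\mapsto ab$ and $a\mapsto ac$ of $F_3$ that fix $b$ and $c$. Both preserve $K=a\langle b,c\rangle a^{-1}$, and their restrictions are trivial in $\Out(K)$. In $\Aut(K)$ the restrictions generate a free group. An induction on rank must therefore keep track of automorphisms, which is the purpose of Lemma~\ref{lem:lifts}.
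\end{example}

\section{Twisting a conjugacy class}\label{sec:class}

Fix a twist $\sigma\ne1$ with twisting tree $X$. To each $1\ne g\in F$ we attach a subgroup $H\ni g$, an $H$-invariant subtree $X(g)\subseteq X$, and a black vertex $v_0\in X(g)$. We write $H_p=H\cap G_p$, and for a given integer $n$ we put $g'=\sigma_{v_0}^n(g)$.

If $g$ is elliptic in $X$, choose a black vertex $v_0$ that it fixes. Put $H=\langle g\rangle$ and $X(g)=\{v_0\}$. Here $g'=g$.

If $g$ is hyperbolic, list the vertices of its axis as $\dots,v_0,x_1,v_1,x_2,\dots$, with the $v_i$ black and $gv_i=v_{i+k}$. Put $z_i=\sigma_{v_{i-1}}\sigma_{v_i}^{-1}\in G_{x_i}$, so that $z_{i+k}=gz_ig^{-1}$. Let $H=\langle g,z_1,\dots,z_k\rangle$, and let $X(g)$ be the union of the $H$-translates of the axis. By \eqref{eq:z},
\begin{equation}\label{eq:gprime}
g'=\sigma_{v_0}^n\sigma_{v_k}^{-n}g=z_1^n\cdots z_k^n\,g.
\end{equation}

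\begin{lemma}\label{lem:hull}
If $g$ is hyperbolic, then $H$ is free on $g,z_1,\dots,z_k$. The set $X(g)$ is a subtree, and $X(g)/H$ is the quotient of the axis by $\langle g\rangle$. Moreover $H_{x_i}=\langle z_i\rangle$ and $H_{v_i}=\langle z_i,z_{i+1}\rangle$.
\end{lemma}

\begin{proof}
The abstract free group $\tilde H$ on $g,z_1,\dots,z_k$ is the fundamental group of a circle of groups with stable letter $g$. Its vertex groups are alternately $\langle z_i\rangle$ and $\langle z_i,z_{i+1}\rangle$, and its edge groups are the $\langle z_i\rangle$. Its Bass--Serre tree maps equivariantly onto $X(g)$. We check that this map is locally injective.

At a vertex with group $\langle z_i\rangle$ there are two neighbors, and they map to $v_{i-1}\ne v_i$. Next, $z_i$ and $z_{i+1}$ do not commute in $F$, so the vertex group $\langle z_i,z_{i+1}\rangle$ embeds in $F$. The neighbors of this vertex have as stabilizers the conjugates of $\langle z_i\rangle$ and $\langle z_{i+1}\rangle$ in that group. No two of these commute, so the neighbors map to distinct white vertices.

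The map of trees is therefore an embedding. The kernel of $\tilde H\to F$ acts trivially on the tree, so it lies in a vertex group and is trivial.
\end{proof}

Now let $U$ be a free splitting of $F$. For an edge $\eps$ of $U$, count the edges of the orbit $H\eps$ in a fundamental domain for $g$ on its axis, and do the same for $g'$. An elliptic element contributes zero. Let $m(\eps)$ be the total, so that
\begin{equation}\label{eq:sum}
\ell_U(g)+\ell_U(\sigma^ng)=\sum_{H\eps}m(\eps).
\end{equation}

\begin{lemma}\label{lem:tracks}
Let $|n|\ge2$, and let $\eps$ be an edge of $U_H$. Then $m(\eps)\ge2$. If $\eps$ lies on the axis of $G_x$ for a white vertex $x\in X(g)$, then $m(\eps)\ge|n|$.
\end{lemma}

\begin{proof}
If $g$ is elliptic in $X$, then $m(\eps)=2$ and $X(g)$ has no white vertex. So let $g$ be hyperbolic in $X$.

Take a sphere with $k+2$ holes, with fundamental group free on $g,y_1,\dots,y_k$ and boundary curves $g$, $y_1,\dots,y_k$, and $y_1\cdots y_kg$. Attach each curve $y_i$ to a new circle $z_i$ by a covering of degree $n$. By Lemma~\ref{lem:hull} the resulting compact complex $\Sigma$ has fundamental group $H$, and by \eqref{eq:gprime} its two free boundary curves represent $g$ and $g'$. The universal cover $\tilde\Sigma$ consists of \emph{sheets}, which are copies of the universal cover of the surface, glued along \emph{branch lines}, which cover the circles $z_i$. Each branch line borders exactly $|n|$ sheets and separates them from one another.

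Choose an $H$-equivariant map $\tilde\Sigma\to U$ as follows. Send each branch line and each free boundary line homeomorphically onto the axis of its stabilizer, or onto the fixed vertex if there is no axis. Extend over the sheets, transversely to the midpoints of edges.

Let $\Lambda$ be the preimage of the midpoint of $\eps$. Since $\eps$ has trivial stabilizer, $\Lambda$ projects homeomorphically to a closed subset of $\Sigma$. So $\Lambda$ consists of finitely many arcs and circles properly embedded in sheets. Discard the circles. What remains is a finite graph $\Lambda_0$ with $m(\eps)$ vertices of valence one on the free boundary, and with vertices of valence $|n|$ on the branch lines.

The graph $\Lambda_0$ is a forest, because it meets each branch line at most once and a cycle would have to cross some branch line twice. It is also non-empty. Indeed, $\eps$ lies on the axis of an element of $H$, so two points of the free boundary map to opposite sides of $\eps$. They can be joined by a path avoiding the discs bounded by the discarded circles, and this path must meet $\Lambda_0$.

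A non-empty finite forest without isolated vertices has at least two leaves, so $m(\eps)\ge2$. If $\eps$ lies on the axis of $G_x$ with $x\in X(g)$ white, then $\Lambda_0$ meets the branch line with stabilizer $H_x$. It then has a vertex of valence $|n|$, and so at least $|n|$ leaves.
\end{proof}

\section{Surgery on free splittings}\label{sec:surgery}

We keep the notation of Section~\ref{sec:class}, and begin with a source of $\sigma$-invariant splittings. Let $v$ be a black vertex. Let $Y$ be a free splitting of $G_v$ in which $G_x$ is elliptic for every neighbor $x$ of $v$. Replace each vertex $w=hv$ of $X$ by a copy $Y_w=hY$, and attach each incident edge at the unique vertex of $Y_w$ fixed by its stabilizer. Then collapse all the edges of $X$. The result is a free splitting $U(Y)$ of $F$ in which the white stabilizers are elliptic.

If $\sigma_v$ is made to act trivially on $Y$, the construction is $M_\sigma$-equivariant. In particular $\ell_{U(Y)}$ is $\sigma$-invariant. For $g\ne1$ we have
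\begin{equation}\label{eq:length}
\ell_{U(Y)}(g)=\sum_w\vol_{Y_w}(H_w),
\end{equation}
where $w$ runs over representatives of the $H$-orbits in $X(g)\cap Fv$. This is immediate if $g$ is elliptic in $X$. Otherwise, before the collapse, the axis of $g$ crosses $Y_{v_i}$ from the fixed vertex of $z_i$ to that of $z_{i+1}$, and \eqref{eq:length} follows from \eqref{eq:dist} and Lemma~\ref{lem:hull}.

\begin{proposition}\label{prop:surgery}
There is a finite set $S\subset F$ such that, for every free splitting $U$ of $F$ and every edge $\eps_0$ of $U$, one of the following holds.
\begin{enumerate}
\item[(i)] Some label $\sigma_v$ preserves the stabilizer of each endpoint of $\eps_0$.
\item[(ii)] There are free splittings $U_1,U_2$ with $\sigma$-invariant length functions such that, whenever $|n|\ge4$,
\begin{equation}\label{eq:surgery}
\ell_{U_1}(g)+\ell_{U_2}(g)\le\ell_U(g)+\ell_U(\sigma^ng)
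\end{equation}
for all $g\in F$, with strict inequality for some $g\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose one vertex of $X$ from each orbit, and a finite generating set for its stabilizer. Let $S$ consist of these generators and the products of two generators of the same stabilizer. Every element of $S$ is elliptic in $X$.

For a black vertex $v$, let $U^v$ be the $G_v$-tree obtained from $U$ by collapsing all edges outside $G_v\eps_0$. Each edge of $U$ is $h\eps_0$ for a unique $h\in F$. Given $g\ne1$, put
\[
\mathcal E_v=\{\,h\eps_0 : hv\in X(g)\text{ and }h\eps_0\subseteq U_{H_{hv}}\,\}.
\]
This is an $H$-invariant set of edges of $U_H$. Let $\nu_v$ be its number of $H$-orbits.

For $w=hv\in X(g)$, the image of $U_{H_w}$ in $hU^v$ is an $H_w$-invariant subtree. Its edges are the edges $h'\eps_0\in\mathcal E_v$ with $h'v=w$. Summing over orbits of $w$ and using \eqref{eq:length}, we find, whenever $U(Y)$ is defined, that
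\begin{equation}\label{eq:nu}
\ell_{U(Y)}(g)\le\nu_v\quad\text{if }Y=U^v.
\end{equation}
In the same way, if $Y$ is an equivariant simplicial image of the barycentric subdivision of $U^v$, then
\begin{equation}\label{eq:twonu}
\ell_{U(Y)}(g)\le2\nu_v.
\end{equation}

\emph{Case 1: some white stabilizer is hyperbolic in $U$.}
Let $D$ be the set of white vertices $x$ such that the axis of $G_x$ contains $\eps_0$. It is non-empty. It is finite because there are finitely many orbits of pairs (white vertex, edge of its axis) and $\eps_0$ has trivial stabilizer. Choose $y_1,y_2\in D$ at maximal distance, possibly equal. Extend $[y_1,y_2]$ by one edge at each end to a segment $[w_1,w_2]$. By maximality, $y_j$ is the only neighbor of $w_j$ in $D$.

It follows that each edge of $U^{w_j}$ lies on the axis of $G_x$ for exactly one neighbor $x$ of $w_j$. Let $Y_j$ be obtained from $U^{w_j}$ by coning off these axes. If $h\in G_{w_j}$ and $h\eps_0$ lies on the axis of $G_{y_j}$, then $hy_j=y_j$. So the stabilizer of this axis is $G_{y_j}$, and it acts simply transitively on the vertices of the axis. Thus $Y_j$ has trivial edge stabilizers and one orbit of edges. It has no global fixed point, since $G_{y_j}$ fixes only its cone point and $G_{w_j}\ne G_{y_j}$. The stabilizers of all neighbors of $w_j$ are elliptic in $Y_j$, so we may put $U_j=U(Y_j)$.

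Sending each edge midpoint of $U^{w_j}$ to the cone point of its axis shows that \eqref{eq:twonu} applies. Hence
\[
\ell_{U_1}(g)+\ell_{U_2}(g)\le2\nu_{w_1}+2\nu_{w_2}.
\]
We compare the right side with \eqref{eq:sum}, one orbit at a time, using Lemma~\ref{lem:tracks}. An edge $\eps$ lying in just one of $\mathcal E_{w_1},\mathcal E_{w_2}$ contributes $2\le m(\eps)$. If $\eps=h\eps_0$ lies in both, then the subtree $X(g)$ contains $hw_1$ and $hw_2$, and hence contains $hy_1$. The axis of $G_{hy_1}$ contains $\eps$, so $\eps$ contributes $4\le|n|\le m(\eps)$. This proves \eqref{eq:surgery}. If $g\in S$ generates a conjugate of $G_{y_1}$, the left side of \eqref{eq:surgery} is zero and the right side is positive.

\emph{Case 2: every white stabilizer is elliptic in $U$.}
A non-trivial element fixes at most one vertex of $U$, and the stabilizers of adjacent vertices of $X$ intersect non-trivially. If all black stabilizers were elliptic in $U$, they would therefore fix the same vertex, and so would $F$. Hence the set $V$ of black vertices $v$ with $\eps_0\subseteq U_{G_v}$ is non-empty. For $v\in V$ the splitting $U(U^v)$ is defined.

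Suppose $V$ contains distinct vertices $w_1,w_2$, and put $U_j=U(U^{w_j})$. By \eqref{eq:nu}, the left side of \eqref{eq:surgery} is at most $\nu_{w_1}+\nu_{w_2}$. Each orbit contributes at most $2\le m(\eps)$ to this sum, which proves \eqref{eq:surgery}. By Serre's lemma some $g\in S$ is hyperbolic in $U$. For this $g$ the tree $X(g)$ is a point, so $\mathcal E_{w_1}$ and $\mathcal E_{w_2}$ are disjoint. The left side is then at most $\ell_U(g)$, while the right side is $2\ell_U(g)$.

Finally suppose $V=\{v\}$. The edges of $U_{G_v}$ are then exactly those of $G_v\eps_0$, so we may identify $U^v$ with $U_{G_v}$. The stabilizers of vertices outside $Fv$ are elliptic in $U$. In the construction of $U(U^v)$, map each tree $hU_{G_v}$ to $U$ by inclusion, and each remaining vertex of $X$ to the vertex fixed by its stabilizer. The two ends of each edge of $X$ have the same image, so we obtain an equivariant map $U(U^v)\to U$. It is bijective on edges, hence an isomorphism. Thus $M_\sigma$ acts on $U$ with $\sigma_v$ fixing $\eps_0$, and (i) holds.
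\end{proof}

\section{Non-commuting twists have free powers}\label{sec:main}

We say that two group elements $a,b$ \emph{satisfy a relation} if $W(a,b)=1$ for some non-trivial reduced word $W$.

\begin{lemma}\label{lem:invariant}
Let $\sigma,\tau\ne1$ be twists, and suppose $\sigma^n,\tau^n$ satisfy a relation for some $n\ge4$. Then there are an edge of a free splitting of $F$ and labels $\sigma_v,\tau_w$ that preserve the stabilizer of each endpoint of this edge.
\end{lemma}

\begin{proof}
Both twists have infinite order, so a conjugate of the relation reads
\[
\tau^{n_{2k}}\sigma^{n_{2k-1}}\cdots\tau^{n_2}\sigma^{n_1}=1,\qquad k\ge1,\quad|n_i|\ge4.
\]
Let $\gamma_i$ be the product of the last $i$ factors, with indices modulo $2k$ and $\gamma_0=1$. For even $i$ we have $\gamma_{i+1}=\sigma^{n_{i+1}}\gamma_i$ and $\gamma_{i-1}=\tau^{-n_i}\gamma_i$. Let $S$ be the union of the finite sets given by Proposition~\ref{prop:surgery} for $\sigma$ and for $\tau$. Choose a free splitting $U$ that minimizes the non-negative integer
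\[
\|U\|=\sum_{g\in S}\ \sum_{i\in\Z/2k\Z}\ell_U(\gamma_ig),
\]
and choose an edge $\eps_0$ of $U$.

Suppose alternative (ii) of the proposition holds for $\sigma$. Apply \eqref{eq:surgery} to $\gamma_ig$ with exponent $n_{i+1}$, and sum over $g\in S$ and even $i$. Some term with $i=0$ is strict. Since the $\ell_{U_j}$ are $\sigma$-invariant, we get $\frac12(\|U_1\|+\|U_2\|)<\|U\|$, contradicting the choice of $U$. So (i) holds for $\sigma$. The same argument with the exponents $-n_i$ shows that it holds for $\tau$.
\end{proof}

\begin{lemma}\label{lem:lifts}
Let $\alpha,\beta\in\Aut(F)$ be elliptic representatives of commuting twists $\sigma,\tau$. If $\alpha^n,\beta^n$ satisfy a relation for some $n\ge4$, then $\alpha$ and $\beta$ commute.
\end{lemma}

\begin{proof}
We first prove the following, without assuming that $\beta$ is elliptic.

\smallskip
\emph{Claim. We can write $\alpha=u\sigma_v$, where $u\in G_v$ and $\sigma_v$ commutes with $\beta$.}
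\smallskip

If $\sigma=1$ then $\sigma_v=1$ and there is nothing to prove. Otherwise $E=\langle F,\alpha,\beta\rangle$ acts on the twisting tree $X$ of $\sigma$ by Lemma~\ref{lem:action}(d). We show that
\begin{equation}\label{eq:stable}
\Fix(\eta^j)=\Fix(\eta)\qquad(\eta\in E,\ j\ne0).
\end{equation}
It is enough to check that if $\eta$ fixes a vertex $p$ and $\eta^j$ fixes a neighbor $q$, then $\eta$ fixes $q$. Let $v$ be the black one of $p$ and $q$, and write $\eta=\theta\sigma_v^k$ with $\theta\in M_\tau$. By Lemma~\ref{lem:action}(a), $\theta$ agrees with $\eta$ on $p$ and its neighbors, so $\theta^j$ fixes $q$. Then $\theta^{2j}$ commutes with $\sigma_q$ if $q$ is black, and with $G_q$ if $q$ is white. By Lemma~\ref{lem:action}(c) for $\tau$, so does $\theta$. Hence $\theta$ fixes $q$, proving \eqref{eq:stable}.

Let $\Phi=\Fix(\alpha)$, which has diameter at most $4$. Suppose $\beta$ is hyperbolic in $X$, with translation length $\ell$. Since $\beta$ preserves colors, $\ell\ge2$. Let $I$ be the projection of $\Phi$ to the axis of $\beta$, and let $p^-,p^+$ be the two points of the axis at distance $\ell$ from $I$, ordered in the direction of translation. Let $P$ be the set of points of $X$ whose projection to the axis lies outside the open segment $(p^-,p^+)$, and let $Q=X\setminus P$. This segment has length at most $4+2\ell\le n\ell$, so $\beta^{nj}Q\subseteq P$ for $j\ne0$.

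We also have $\alpha^jP\subseteq Q$ for $j\ne0$. To see this, note that the geodesic from a point of $P$ to $\Phi$ passes through $p^-$ or $p^+$, and that these two points have the same positive distance from $\Phi$. If $\alpha^jP$ meets $P$, then $\alpha^j$ therefore sends one of $p^\pm$ into $\{p^-,p^+\}$. It fixes neither, so after changing the sign of $j$ if necessary, $\alpha^jp^-=p^+$. The midpoint $p$ of $[p^-,p^+]$ is then the point of $\Phi$ nearest to both, so $I=\{p\}$ and $p^\pm=\beta^{\pm1}p$. Now $\alpha^j\beta^{-1}$ exchanges $p$ and $p^+$, contradicting \eqref{eq:stable}.

By ping-pong, $\alpha^n$ and $\beta^n$ would satisfy no relation. So $\beta$ is elliptic in $X$. By \eqref{eq:stable} and ping-pong again, $\alpha$ and $\beta$ fix a common vertex. A white vertex has finite valence, since its edges lie in distinct $F$-orbits, so by \eqref{eq:stable} an element of $E$ fixing it fixes its neighbors. Thus $\alpha$ and $\beta$ fix a common black vertex $v$, which proves the claim.

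\smallskip
Take a relation $W(\alpha^n,\beta^n)=1$. Replacing $W$ by its commutator with a suitable letter, we may assume that both of its exponent sums vanish. Since $\sigma_v$ commutes with $u$ and $\beta$, we get $W(u^n,\beta^n)=1$. Apply the claim again, now to the elliptic representative $\beta$ of $\tau$ and the representative $u$ of the trivial twist. This gives $\beta=u'\tau_w$, where $u'\in F$ and $\tau_w$ commutes with $u'$ and $u$. So $W(u^n,u'^n)=1$ in the free group $F$, and $u$ commutes with $u'$. Hence $u$ commutes with $\beta$, and so does $\alpha=u\sigma_v$.
\end{proof}

\begin{proposition}\label{prop:dichotomy}
If $\sigma,\tau$ are twists and $\sigma^n,\tau^n$ satisfy a relation for some $n\ge4$, then $\sigma$ and $\tau$ commute.
\end{proposition}

\begin{proof}
We use induction on the rank of $F$, and may assume $\sigma,\tau\ne1$. Lemma~\ref{lem:invariant} gives labels $\alpha,\beta$ that preserve the stabilizers $K_1,K_2$ of two adjacent vertices of a free splitting. These are non-trivial proper free factors with $K_1\cap K_2=1$. Either $F=K_1*K_2$, or $F=K_1*\langle t\rangle$ and $K_2=tK_1t^{-1}$.

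If $W(\sigma^n,\tau^n)=1$, then $W(\alpha^n,\beta^n)$ is an element of $F$ that normalizes $K_1$ and $K_2$. It therefore lies in $K_1\cap K_2=1$. It follows that the commutator $\kappa=[\alpha,\beta]$ is the identity on each $K_i$. This is clear if $K_i$ is cyclic. Otherwise $\alpha|_{K_i}$ and $\beta|_{K_i}$ are elliptic representatives of twists by Lemma~\ref{lem:restrict}, these twists commute by induction, and Lemma~\ref{lem:lifts} applies.

If $F=K_1*K_2$, then $\kappa=1$. In the other case $t^{-1}\kappa(t)$ centralizes $K_1$, so $\kappa=1$ unless $K_1=\langle c\rangle$ is cyclic. In that event $\alpha$ and $\beta$ fix $c$ and $tct^{-1}$, by Lemma~\ref{lem:action}(c), since their squares do. Both therefore have the form $c\mapsto c$, $t\mapsto tc^j$, and they commute.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $q=|GL(r,\Z/3\Z)|$. By Theorem~\ref{thm:twist}, $\sigma^q$ and $\tau^q$ are twists. If they commute, $\langle\sigma^{nq},\tau^{nq}\rangle$ is abelian. If they do not, it is free of rank two by Proposition~\ref{prop:dichotomy}.

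Let $\sigma^k$ and $\tau^l$ be the powers represented on $A$ and $B$. If one of the pairs $(\sigma^q,\tau^q)$ and $(\sigma^k,\tau^l)$ commutes, then the other has commuting powers with exponent $4q|kl|$, and so commutes by Proposition~\ref{prop:dichotomy}. By Proposition~\ref{prop:commute}, this happens exactly when $\core(A,B)$ has no square with trivial stabilizer. If $\sigma$ and $\tau$ are efficient Dehn twists, the same argument applies with $q=1$.
\end{proof}

\end{document}
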